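\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{\mathrm{CH}}
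\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\sh}[1]{\mathcal{#1}}

\begin{document}

\title{Sharp bounds for the number of generators of an \'etale algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First and Reichstein proved that a finite \'etale algebra over a $d$-dimensional noetherian ring with infinite residue fields is generated by $d+1$ elements, and Shukla and Williams showed this to be sharp over $\RR$. We show that, in characteristic different from $2$, it is sharp over every field that admits a discrete valuation, such as $\QQ(i)$ or $\CC(t)$. Over an algebraically closed field of characteristic different from $2$, the sharp bound is $d$, in all degrees $n\ge2$ and all dimensions $d\ge 3$. For rings of characteristic $2$ and dimension $d\ge2$, the sharp bound is $\lfloor d/2\rfloor+2$. The upper bounds follow from a reduction of \'etale algebras of arbitrary degree to quadratic ones, valid in an optimal range.
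\end{abstract}

\maketitle

\section{Introduction}

Suppose a finite covering space $Y\to X$ is embedded in $X\times\RR^r$ over $X$. Taking differences, one attaches a nonzero vector to each ordered pair of distinct points in a fibre, and this vector changes sign when the points are exchanged. If $X$ is a compact $d$-manifold and $2r\ge d+3$, then the existence of such an odd map on pairs is also sufficient for the existence of an embedding. This is a case of a theorem of Melikhov, \cite[Theorem 1]{Mel}, in the tradition of the embedding theorems of Haefliger and Weber.

In algebra, the covering is replaced by a finite \'etale algebra $A$ over a ring $R$, and an embedding $\Spec A\to\A^r_R$ is a list of $r$ generators of $A$. Write $\gen_R(A)$ for the least possible $r$. First and Reichstein \cite{FR} proved that $\gen_R(A)\le d+1$ when $R$ is noetherian of dimension $d$ with infinite residue fields. For an infinite field $k$, let
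\[ N_k(d,n)=\max\gen_R(A), \]
where $R$ ranges over $k$-algebras of finite type and dimension $d$, and $A$ over \'etale $R$-algebras of degree $n\ge2$.

Shukla and Williams \cite{SW}, and independently Ojanguren, deduced from an example of Chase that $N_\RR(d,n)=d+1$. That argument depends on real points. Over a field containing $\sqrt{-1}$, the examples of \cite[Proposition 7.13]{SW} require only about $d/2$ generators, and \cite[Question 7.11]{SW} asks whether $d+1$ can be attained. It is also shown there that $d$ generators suffice for \emph{quadratic} algebras on smooth affine varieties of dimension $d\ge2$ over an algebraically closed field. The later lower bounds of First, Reichstein and Williams \cite{FRW}, which apply to many kinds of algebra, come from the cohomology of complex points and also lose a factor of at least $2$. The closely related problem for torsion line bundles was studied by First, Florence and Rosengarten \cite[Section 5]{FFR}.

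Our main result, Theorem \ref{th:main}, says that if $\operatorname{char}k\ne2$, then for all $n\ge2$
\[
N_k(d,n)=\begin{cases} d+1 & \text{if $k$ admits a discrete valuation,}\\ d & \text{if $k$ is algebraically closed and $d\ge3$,}\end{cases}
\]
and that $N_k(d,n)\ge d$ for every such $k$. All the lower bounds are attained on explicit smooth varieties. The question of Shukla and Williams therefore has a positive answer over number fields, over $p$-adic fields and over function fields of characteristic different from $2$, and a negative answer over $\CC$ in every dimension $d\ge3$.

In Section \ref{sec:pairs} we attach to $A$ a $2$-torsion line bundle $L$ on the scheme of unordered pairs of points in the fibres. Section \ref{sec:reduction} proves an algebraic counterpart of Melikhov's theorem: if $2r\ge d+3$, then $A$ is generated by $r$ elements exactly when $L$ is. No smoothness is required.

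Section \ref{sec:examples} supplies a replacement for the example of Chase. The sphere is replaced by a hypersurface defined by an iterated norm, an idea adapted from Mohan Kumar's construction of stably free modules \cite{MK}. In Section \ref{sec:main} these results are combined with theorems of Murthy \cite{Mur} and Krishna \cite{Kri} to prove the main theorem.

In characteristic $2$ the bundle $L$ is trivial, and the bound $d+1$ drops to $\lfloor d/2\rfloor+2$. In Section \ref{sec:two} we use motivic cohomology to show that this is sharp over $\FF_2(\pi,t)$ for all $d\ge2$ and $n\ge3$. The same examples show that the range $2r\ge d+3$ cannot be enlarged.

One case over algebraically closed fields of characteristic different from $2$ is not settled here: for $d=2$ and $n\ge3$, we do not know whether $N_k(d,n)$ is $2$ or $3$.

\subsection{Notation and other preliminaries}
\begin{itemize}
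\item Rings and algebras are commutative, and subalgebras contain $1$.
\item A discrete valuation is nontrivial, with value group $\ZZ$. There is no restriction on its residue field.
\item For a line bundle $L$ on an affine scheme, $\gen(L)$ is the least number of sections that generate it. Thus $\gen(L)\le r$ if and only if $L^{\oplus r}$ has a section without zeros.
\item The number of generators of an algebra does not increase under base change or passage to a quotient. In particular, $\gen_R(A\times R^j)\ge\gen_R(A)$, so a lower bound in one degree holds in all higher degrees.
\end{itemize}

\section{\'Etale algebras and pairs of points}\label{sec:pairs}

\begin{construction}\label{cons:W}
Let $A$ be an \'etale $R$-algebra of degree $n\ge2$, and put $X=\Spec R$ and $Y=\Spec A$. Let $\widetilde W$ be the complement of the diagonal, which is open and closed, in $Y\times_XY$. Exchanging the factors is a free involution of $\widetilde W$. The quotient
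\[ q:W\to X \]
is finite \'etale of degree $\binom n2$.

Let $L$ be the kernel of the trace $\sh O(\widetilde W)\to\sh O(W)$, that is, the module of functions that change sign under the involution. Working \'etale locally, one sees that $L$ is a line bundle on $W$ and that multiplication gives $L\otimes L\cong\sh O_W$. If $2=0$ in $R$, then $L$ is freely generated by $1$. There is an $R$-linear map
\[ \delta:A\to L,\qquad \delta a=\pr_1^*a-\pr_2^*a, \]
which we also apply to tuples, entry by entry.
\end{construction}

Let $\Spec\kappa\to X$ be a geometric point. The fibre of $Y$ is a set of $n$ points, and $A\otimes\kappa=\kappa^n$. The fibre of $W$ is the set of two-element subsets $e=\{y,y'\}$, which we call \emph{edges}. Ordering $e$ identifies the fibre of $L$ at $e$ with $\kappa$, and $\delta$ with the functional $\delta_e(a)=a(y)-a(y')$. Since distinct edges have distinct supports,
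\begin{equation}\label{eq:indep}
\text{$\delta_e$ and $\delta_{e'}$ are linearly independent if $e\ne e'$ lie in the same fibre.}
\end{equation}

\begin{lemma}\label{lem:criterion}
A tuple $f\in A^r$ generates $A$ if and only if the section $\delta f$ of $L^{\oplus r}$ has no zeros.
\end{lemma}
\begin{proof}
Generation may be tested on geometric fibres, and a tuple generates $\kappa^n$ if and only if it separates the $n$ points; see \cite[Proposition 2.10 and Lemma 2.14]{SW}.
\end{proof}

\begin{remark}\label{rem:quadratic}
If $n=2$, then $W=X$ and $\delta$ is surjective, so that $\gen_R(A)=\gen(L)$; compare \cite[Proposition 6.3]{SW}. For general $n$, it follows that $\gen(L)$ is the number of generators of the quadratic \'etale algebra $\sh O(\widetilde W)$ over $\sh O(W)$.
\end{remark}

\section{Reduction to the quadratic case}\label{sec:reduction}

Throughout this section, $R$ is a noetherian ring all of whose residue fields are infinite.

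\subsection{General position}
We need a form of the basic element argument of Eisenbud and Evans \cite{EE} in which the coefficients come from $R$.

\begin{lemma}\label{lem:general}
Let $\sh E$ be a vector bundle on a noetherian $R$-scheme $Z$, let $M\subseteq\Gamma(Z,\sh E)$ be an $R$-submodule that generates $\sh E$, and let $v\in\Gamma(Z,\sh E)$. Some section in $v+M$ vanishes only at points $z$ for which $\dim\sh O_{Z,z}\ge\rk_z\sh E$.
\end{lemma}
\begin{proof}
Put $\lambda(z)=\rk_z\sh E-\dim\sh O_{Z,z}$. This function increases strictly under proper generization. Given $v_0\in v+M$ and $v_1,\dots,v_m\in M$, let $\mu(z)$ be the dimension of their span in the fibre at $z$. Call the tuple \emph{good} if $\mu(z)\ge\min(m+1,\lambda(z))$ for all $z$. Good tuples exist, because finitely many elements of $M$ generate $\sh E$. A good tuple with $m=0$ proves the lemma, so it suffices to shorten a good tuple with $m\ge1$.

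We use $v_i'=v_i+a_iv_m$ for $0\le i<m$, where $a_i\in R$. The dimension of the span drops by at most one, so the required inequality can fail only at points where $\mu(z)=\lambda(z)\le m$. A proper generization $z'$ of such a point satisfies $\mu(z')\ge\mu(z)+1$. Hence $z$ is a generic point of one of the closed sets $\{\mu\le j\}$ with $0\le j\le m$, and there are only finitely many such $z$.

At each of them, choose a nontrivial relation $\sum_{i=0}^m c_iv_i(z)=0$. The span at $z$ is unchanged provided that $\sum_{i<m}c_ia_i\ne c_m$. The image of $R$ in the residue field of $z$ is infinite, so the set of $(a_i)\in R^m$ violating this condition is empty or a coset of a subgroup of infinite index. By Neumann's lemma \cite{Neu}, finitely many such cosets cannot cover a group. A suitable $(a_i)$ therefore exists.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{th:reduction}
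Let $R$ be a noetherian ring of dimension $d$ with infinite residue fields, let $A$ be an \'etale $R$-algebra of degree $n\ge2$, and let $L$ be as in Construction \ref{cons:W}. If $2r\ge d+3$, then $A$ is generated by $r$ elements if and only if $L$ is. Consequently,
\[ \gen(L)\le\gen_R(A)\le\max\bigl\{\gen(L),\ \lfloor d/2\rfloor+2\bigr\}. \]
\end{theorem}
\begin{proof}
Lemma \ref{lem:criterion} gives $\gen(L)\le\gen_R(A)$. Suppose that $2r\ge d+3$ and that $s$ is a section of $L^{\oplus r}$ without zeros. We construct two tuples $f,g\in A^r$ and then interpolate between them.

\emph{Step 1: the tuple $f$.} The quotient $Q=L^{\oplus r}/\sh O_Ws$ is a vector bundle of rank $r-1$. Let $W_2$ be the complement of the diagonal in $W\times_XW$. Both $W$ and $W_2$ are finite over $X$, and so have dimension at most $d$. By way of $\delta$, an element of $A^r$ gives a section of $Q$ on $W$ and a section of $\pr_1^*Q\oplus\pr_2^*Q$ on $W_2$. These sections generate both bundles, in the second case by \eqref{eq:indep}.

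Apply Lemma \ref{lem:general} on $W\amalg W_2$ to obtain $f\in A^r$. Let $D\subseteq W$ be the zero scheme of the resulting section of $Q$, and let $I\subseteq\sh O(W)$ be its ideal. Equivalently, $D$ is the zero scheme of $\delta f\wedge s$. Then $D$ contains all zeros of $\delta f$, and
\[ \dim D\le d-r+1. \]
Since $2r-2>d$, the section on $W_2$ has no zeros. This says that $D$ contains at most one edge of each geometric fibre. Let $D'$ be the image under $\pr_2$ of $\pr_1^{-1}(D)\subseteq W_2$, with the reduced structure. It is closed in $W$, and
\[ q^{-1}(q(D))=D\amalg D'\ \text{ as sets},\qquad \dim D'\le d-r+1<r-1. \]

\emph{Step 2: the tuple $g$.} Consider the map of finite $R$-modules $A\to L/I^2L$ induced by $\delta$. At a geometric point outside $q(D)$, the target is zero. At a geometric point of $q(D)$, the fibre of the subscheme defined by $I^2$ is a single edge $e$, which is reduced because $q$ is \'etale; there the map is $\delta_e:\kappa^n\to\kappa$. By Nakayama's lemma, $A\to L/I^2L$ is surjective. Let $K$ be its kernel, and choose $g_0\in A^r$ such that $\delta g_0\equiv s\pmod{I^2}$.

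The section $\delta f$ has no zeros on $D'$, so $Q'=(L^{\oplus r}|_{D'})/\sh O_{D'}\delta f$ is a vector bundle of rank $r-1$. We claim that $\delta(K^r)$ generates it. An edge $e'$ of $D'$ lies in the same fibre as an edge $e\ne e'$ of $D$. By right exactness, the image of $K\otimes\kappa$ in $\kappa^n$ is $\ker\delta_e$, and $\delta_{e'}$ is nonzero on this subspace by \eqref{eq:indep}. This proves the claim.

Since $\dim D'<r-1$, Lemma \ref{lem:general} gives $g\in g_0+K^r$ such that $\delta f$ and $\delta g$ are linearly independent at every point of $D'$. We still have $\delta g\equiv s\pmod{I^2}$.

\emph{Step 3: interpolation.} Let $J$ be the ideal of the zero scheme of $\delta f\wedge\delta g$. The last congruence gives $J+I^2=I$. By Nakayama's lemma, the support $D''$ of $I/J$ is a closed set disjoint from $D$. The locus where $\delta f$ and $\delta g$ are dependent is $D\amalg D''$. By Step 2, $D''$ is also disjoint from $D'$. Hence $q(D)$ and $q(D'')$ are disjoint closed subsets of $\Spec R$, and there is $c\in R$ taking the value $0$ on $q(D)$ and the value $1$ on $q(D'')$.

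Consider the section $c\,\delta f+(1-c)\,\delta g$. At a point of $D$ it equals $s$, which is nonzero. At a point of $D''$ it equals $\delta f$, which is nonzero outside $D$. At any other point it is a nontrivial combination of two independent vectors. By Lemma \ref{lem:criterion}, the tuple $cf+(1-c)g$ generates $A$.
\end{proof}

\section{A replacement for the example of Chase}\label{sec:examples}

Fix a prime $p$ and an integer $m\ge1$. We will use $p=2$ in Section \ref{sec:main} and $p=3$ in Section \ref{sec:two}.

\subsection{Construction of the varieties}

\begin{notation}
Grade $\ZZ[x_1,\dots,x_m]$ by $\ZZ/p$, giving each $x_j$ degree $1$. Define polynomials of degree $0$ by
\[ h_0=0,\qquad h_j=x_j^p-h_{j-1}^p,\qquad h=h_m. \]
Let $\widetilde T$ and $T$ be the total spaces of $\sh O(-1)$ and $\sh O(-p)$ over $\PP^{m-1}$, with zero sections $\widetilde E$ and $E$. Thus $\widetilde T$ is the blow-up of $\A^m$ at the origin. The $p$-th power map $\rho:\widetilde T\to T$ is finite, satisfies $\rho^*E=p\widetilde E$, and restricts to a $\mu_p$-torsor $\A^m\setminus\{0\}\to T\setminus E$. Polynomials of degree $0$ are functions on $T$.

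The $j$-th standard chart of $T$ has coordinates $x_i/x_j$, for $i\ne j$, and $x_j^p$. On this chart, $x_j^p$ is an equation of $E$, and $\widetilde T$ is obtained by extracting its $p$-th root. Let $\sh M$ be the pull-back of $\sh O(1)$ to $T$, so that $\sh M^{\otimes p}\cong\sh O(-E)$, and write $b=c_1(\sh M)$.
\end{notation}

\begin{construction}\label{cons:X}
Let $V$ be a discrete valuation ring with uniformizer $\pi$, fraction field $k$ and residue field $\kappa$. Put
\[ S=k[x_1,\dots,x_m]/(h-\pi)=\bigoplus_{i\in\ZZ/p}S_i,\qquad X=\Spec S_0. \]
Let $\sh X\subset T_V$ be the hypersurface $h=\pi$. It is flat over $V$. Since $h$ vanishes on $E$, the divisor $E$ restricts to a Cartier divisor on $\sh X$ that is equal, as a scheme, to $\PP^{m-1}_\kappa$. The generic fibre of $\sh X$ misses $E$ and is $X$. The module of sections of $\sh M^{\otimes i}$ on $X$ is $S_i$.

Suppose $p$ is invertible in $k$. Then $S$ is \'etale of degree $p$ over $S_0$. If $x_j$ is given weight $p^{j-1}$, then $h$ is homogeneous of weight $p^m$, and Euler's identity shows that $\Spec S$ is smooth. Hence $X$ is a smooth affine variety of dimension $m-1$.
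\end{construction}

The following is the property for which $h$ was chosen.

\begin{lemma}\label{lem:split}
Let $z$ be a point of $T_V\setminus E$, not necessarily closed, at which $h$ vanishes. The torsor $\rho$ is trivial over the residue field of $z$.
\end{lemma}
\begin{proof}
Let $j$ be the largest index for which $x_j^p(z)\ne0$. If $i>j$ and $h_i(z)=0$, then $h_{i-1}(z)=0$. By descending induction, $h_j(z)=0$. Thus $z$ lies in the $j$-th chart, and $x_j^p(z)=h_{j-1}(z)^p$ is a $p$-th power in the residue field.
\end{proof}

\subsection{Specialization of cycles}
We use intersection with Cartier divisors on schemes of finite type over $V$, as in \cite[Chapter 2 and Section 20.1]{Ful}. Let $H$ denote the hyperplane class of $\PP^{m-1}_\kappa$.

\begin{proposition}\label{pr:nu}
Sending a subvariety of $X$ to the intersection of its closure in $\sh X$ with $E$ defines a homomorphism
\[ \nu:\CH^*(X)/p\to\CH^*(\PP^{m-1}_\kappa)/p=\FF_p[H]/(H^m). \]
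It satisfies $\nu(b^j)=H^j$. In particular, $b^{m-1}\ne0$ in $\CH^{m-1}(X)/p$.
\end{proposition}
\begin{proof}
Intersection with $E$ is a homomorphism $\CH_*(\sh X)\to\CH_*(\PP^{m-1}_\kappa)$. It commutes with $c_1(\sh M)$ and sends $[\sh X]$ to $1$. By the localization sequence, it suffices to show that $E\cdot[Z]$ is divisible by $p$ for each integral closed subscheme $Z$ of the special fibre of $\sh X$.

If $Z\subseteq E$, then $E\cdot[Z]=-pH\cdot[Z]$. Otherwise, since $h=\pi=0$ on $Z$, Lemma \ref{lem:split} applies to the generic point of $Z$. There is therefore a subvariety $\widetilde Z\subset\widetilde T_V$ mapping birationally onto $Z$. The projection formula gives
\[ E\cdot[Z]=\rho_*\bigl(\rho^*E\cdot[\widetilde Z]\bigr)=p\,\rho_*\bigl(\widetilde E\cdot[\widetilde Z]\bigr).\qedhere \]
\end{proof}

\begin{corollary}\label{cor:valued}
If $p$ is invertible in $k$, then $\gen_{S_0}(S)\ge m/(p-1)$.
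\end{corollary}
\begin{proof}
Suppose $r$ elements generate $S$. Their components of nonzero degree form a section of $(S_1\oplus\dots\oplus S_{p-1})^{\oplus r}$. This section has no zeros, since at a zero all the generators would be scalars. The top Chern class $((p-1)!)^r\,b^{(p-1)r}$ therefore vanishes. Applying $\nu$, we find that $(p-1)r\ge m$.
\end{proof}

At the cost of one dimension, the valuation can be dispensed with.

\begin{corollary}\label{cor:any}
Let $k$ be any field in which $p$ is invertible, and let $S'=k[x_1,\dots,x_m,h^{-1}]$. Then $\Spec S'_0$ is a smooth rational affine variety of dimension $m$, the algebra $S'$ is \'etale of degree $p$ over $S'_0$, and $\gen_{S'_0}(S')\ge m/(p-1)$.
\end{corollary}
\begin{proof}
The scheme $\Spec S'_0$ is the open subset $h\ne0$ of $T_k$, and $\rho$ is a $\mu_p$-torsor over it. After tensoring over $k[h]$ with $k(h)$, we obtain Construction \ref{cons:X} for $V=k[\pi]_{(\pi)}$. Now apply Corollary \ref{cor:valued}.
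\end{proof}

\section{The sharp bounds in characteristic different from $2$}\label{sec:main}

We use the following results on a reduced affine algebra $B$ of dimension $d\ge2$ over an algebraically closed field. Let $F^dK_0(B)\subseteq K_0(B)$ be the subgroup generated by the classes of smooth points of height $d$. A projective module $P$ of rank $d$ has a top Chern class $c_d(P)=\sum_i(-1)^i[\bigwedge^iP^\vee]$, which lies in $F^dK_0(B)$, \cite{Mur}. Krishna \cite{Kri} proved that $F^dK_0(B)$ is torsion free. Given this, \cite[Theorem 3.8]{Mur} says that $P$ has a free summand of rank $1$ if and only if $c_d(P)=0$.

\begin{proposition}\label{pr:closed}
Let $R$ be an algebra of finite type and dimension $d$ over an algebraically closed field, and let $A$ be an \'etale $R$-algebra of degree $n\ge2$. If $d\ge3$, or if $d=n=2$, then $\gen_R(A)\le d$.
\end{proposition}
\begin{proof}
We first show that $\gen(L)\le d$, extending the argument of \cite[Proposition 7.14]{SW} to singular schemes. By Nakayama's lemma we may work over $B=\sh O(W)_{\mathrm{red}}$, which has dimension $d$. The class $\epsilon=1-[L]\in K_0(B)$ is nilpotent, and $\epsilon^2=2\epsilon$ because $L\otimes L$ is trivial. Hence $\epsilon$ is killed by a power of $2$. The class $c_d(L^{\oplus d})=\epsilon^d$ is therefore torsion, and so it is zero. Thus $L^{\oplus d}$ has a section without zeros.

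If $d\ge3$, then Theorem \ref{th:reduction} applies with $r=d$. If $n=2$, use Remark \ref{rem:quadratic}.
\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be an infinite field of characteristic different from $2$, and let $d\ge1$ and $n\ge2$.
\begin{enumerate}
\item One has $d\le N_k(d,n)\le d+1$. If $d\ge3$, then $N_k(d,n)$ is independent of $n$.
\item If $k$ admits a discrete valuation, then $N_k(d,n)=d+1$.
\item If $k$ is algebraically closed and $d\ge3$, then $N_k(d,n)=d$.
\end{enumerate}
The lower bounds hold already for algebras on smooth affine varieties.
\end{theorem}
\begin{proof}
The bound $N_k(d,n)\le d+1$ is that of \cite{FR}. For the lower bounds it suffices to treat $n=2$. Corollary \ref{cor:any}, with $p=2$ and $m=d$, gives $N_k(d,2)\ge d$. Together with Proposition \ref{pr:closed}, this proves (3). Corollary \ref{cor:valued}, with $p=2$ and $m=d+1$, proves (2).

Finally, if $d\ge3$, then $\lfloor d/2\rfloor+2\le d\le N_k(d,2)$. Theorem \ref{th:reduction} and Remark \ref{rem:quadratic} then give $N_k(d,n)\le N_k(d,2)$, and the opposite inequality always holds.
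\end{proof}

\begin{example}
Take $p=2$ and $m=3$, so that $h=x_3^2-(x_2^2-x_1^4)^2$. The ring $\QQ(i)[x_1,x_2,x_3]/(h-3)$ has dimension $2$ and requires three generators over its even subring. After extension of scalars to $\CC$, two suffice. The ring $\CC[x_1,x_2,x_3,h^{-1}]$ requires three generators over its even subring, and no finite \'etale algebra on a complex affine threefold requires more.
\end{example}

\begin{remark}
In \cite[Section 5]{FFR}, $G_k(\ell,j)$ denotes the least dimension of a smooth affine $k$-scheme carrying an $\ell$-torsion line bundle with $c_1^j\ne0$. It is proved there that $G_k(\ell,j)\ge j+1$ if $k$ is algebraically closed and $j\ge2$. Suppose $\ell$ has a prime factor that is invertible in $k$. Proposition \ref{pr:nu} shows that $G_k(\ell,j)=j$ if $k$ admits a discrete valuation. The varieties of Corollary \ref{cor:any} show that $G_k(\ell,j)=j+1$ if $k$ is algebraically closed and $j\ge2$.
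\end{remark}

Let $k$ be algebraically closed of characteristic different from $2$. Then $N_k(1,n)=2$ by \cite[Remark 7.12]{SW}, and $N_k(2,2)=2$ by the results above. This leaves one case.

\begin{question}
Is every \'etale algebra of degree $n\ge3$ on an affine surface over $k$ generated by two elements?
\end{question}

\section{The sharp bound in characteristic $2$}\label{sec:two}

In characteristic $2$, quadratic \'etale algebras are generated by one element, by Remark \ref{rem:quadratic}. Our examples will therefore be cubic. Top Chern classes do not give the optimal bound for these, and we use a finer obstruction, supported on triple points.

Fix a primitive cube root of unity $\zeta\in\FF_4$, and note that $\zeta$ is not a cube in $\FF_4$. Write $K_j$ for Milnor $K$-theory modulo $3$. Write $\Hoh^{*,*}$ for motivic cohomology with $\FF_3$-coefficients, applied to smooth $\FF_4$-varieties and their localizations. We use the following standard facts; see \cite{MVW} and \cite{Deg}.
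\begin{itemize}
\item The ring $\Hoh^{*,*}$ is graded-commutative in the first index. One has $\Hoh^{2j,j}=\CH^j/3$ and $\Hoh^{1,1}=\Hoh^1_{\text{\'et}}(-,\mu_3)$, and $\Hoh^{j,j}=K_j$ for fields. A unit $u$ has a class $[u]\in\Hoh^{1,1}$. On a connected scheme, $\Hoh^{0,1}=\mu_3$ is generated by a class $\tau$ defined over $\FF_4$.
\item Gysin sequences are compatible with transverse pull-back and with finite push-forward, and are linear, up to sign, over the cohomology of the ambient scheme. Their boundary maps are called \emph{residues}. Residues along two transverse divisors commute up to sign.
\end{itemize}

\subsection{An obstruction for cyclic cubic algebras}
Let $\varpi:Y\to B$ be a $\mu_3$-torsor. Its algebra is graded, $A=A_0\oplus A_1\oplus A_2$, and has an automorphism $\sigma$ acting by $\zeta^i$ on $A_i$. The class $a\in\Hoh^{1,1}(B)$ of the torsor is locally $[\alpha^3]$, where $\alpha$ is a generator of $A_1$.

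\begin{lemma}\label{lem:relation}
Suppose $B$ is a smooth affine variety of dimension $2r-2$ over a field containing $\FF_4$. If $A$ is generated by $r$ elements, then there is a class $\xi\in\Hoh^{2r-1,r}(Y)$ such that
\[ \varpi_*(\xi\cdot\sigma\xi)=\pm\,a\,[\zeta]\,c_1(A_1)^{2r-2}. \]
\end{lemma}
\begin{proof}
Give $\A^{2r}_{\FF_4}$ coordinates $\alpha_i$ of degree $1$ and $\beta_i$ of degree $2$, for $1\le i\le r$, and put $u_i=\alpha_i+\beta_i$. Let $\widetilde U$ be the open set where the three vectors $u$, $\sigma u$ and $\sigma^2u$ are nonzero, and let $U=\widetilde U/\mu_3$. If $f$ generates $A$, then $\sigma f-f$ has entries in $A_1\oplus A_2$ and has no zeros on $Y$. Its components define an equivariant map $Y\to\widetilde U$, so that $\varpi$ is pulled back from $\widetilde U\to U$. Since $\CH^{2r-1}(B)=0$, it suffices to prove the formula on $U$ modulo $\tau\,\CH^{2r-1}(U)$.

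Let $\xi$ be the push-forward of $[u_r]$ from the subvariety $u_1=\dots=u_{r-1}=0$ of $\widetilde U$. This subvariety meets its translate by $\sigma$ transversely, in
\[ \widetilde Z=\{\alpha_i=\beta_i=0\text{ for all }i<r\}. \]
Hence $\varpi_*(\xi\cdot\sigma\xi)$ is the push-forward from $Z=\widetilde Z/\mu_3$ of the norm of $[u_r][\sigma u_r]$. The subvariety $Z$ is cut out transversely by a section of $(A_1\oplus A_2)^{\oplus(r-1)}$, so its class is $\pm c_1(A_1)^{2r-2}$ modulo $3$. By the coniveau spectral sequence, a class in $\Hoh^{2,2}(Z)$ that vanishes at the generic point lies in $\tau\,\CH^1(Z)$. Dropping the index $r$, we are reduced to proving that
\begin{equation}\label{eq:norm}
\Nm\{u,\sigma u\}=\{\alpha^3,\zeta\}\quad\text{in }K_2(\FF_4(Z)).
\end{equation}

Put $z=\beta/\alpha$, so that $\sigma z=\zeta z$ and $u=\alpha(1+z)$. Since $\{u,u\}=0$,
\[
\{u,\sigma u\}=\{u,\sigma u/u\}=\{\alpha,\zeta\}+\Bigl\{\alpha,\frac{1+\zeta z}{1+z}\Bigr\}+\{1+z,\zeta\}+\{1+z,1+\zeta z\}.
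\]
The first term has norm $\{\alpha^3,\zeta\}$. We claim that each of the other three has norm $\{1+z^3,\zeta\}$, so that together they contribute zero. For the third term this is the projection formula. The second has the same norm as the third, because invariance under $\sigma$ gives $\Nm\{\alpha,1+\zeta z\}=\Nm\{\zeta^{-1}\alpha,1+z\}$.

The norm of the fourth term may be calculated in the extension $\FF_4(z)/\FF_4(z^3)$. Its residues on the affine line are $1+\zeta$ at $z=1$ and $(1+\zeta^2)^{-1}$ at $z=\zeta^2$. The only residue of its norm on the affine line is therefore $(1+\zeta)/(1+\zeta^2)=\zeta$, at $z^3=1$. The symbol $\{1+z^3,\zeta\}$ has the same residues. Since $K_2(\FF_4)=0$, Milnor's exact sequence shows that the two are equal. This proves \eqref{eq:norm}.
\end{proof}

\subsection{The examples}
Fix $r\ge2$ and put $d=2r-2$. Let $S$, $X$ and $\sh X$ be as in Construction \ref{cons:X}, with
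\[ p=3,\qquad m=d+1,\qquad V=\FF_4[\pi]_{(\pi)}. \]
We need two further properties of $\nu$ in this case.

\begin{lemma}\label{lem:nu}
The map $\nu$ is a ring homomorphism. If $w\in\CH^d(X)/3$ satisfies $[\zeta]\,w=0$ in $\Hoh^{2d+1,d+1}(X)$, then $\nu(w)=0$.
\end{lemma}
\begin{proof}
Eliminating $\pi=h$ shows that $\sh X$ is a localization of the smooth variety $T_{\FF_4}$ that contains $E=\PP^d_{\FF_4}$. The restriction $\CH^*(\sh X)\to\CH^*(X)$ is a surjective ring homomorphism, and its composite with $\nu$ is restriction to $E$. This proves the first assertion.

The group $\Hoh^{2d+1,d+1}(X)$ is the cokernel of the residue map
\[ \partial_X:\bigoplus_{\Gamma}K_2(\kappa(\Gamma))\to\bigoplus_PK_1(\kappa(P)), \]
where $\Gamma$ runs over the curves and $P$ over the closed points of $X$. Let $\partial$ be the differential of the Gersten complex of $\sh X$, \cite{Ros}. For a point $z$ of $\sh X\setminus E$, let $a_z\in K_1(\kappa(z))$ be the class of the torsor $\rho$. For $\phi\in K_1(\kappa(P))$, define
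\[ \nu_1(P,\phi)=\sum_{e}\Nm_{\kappa(e)/\FF_4}\partial_e(a_P\cdot\phi)\in K_1(\FF_4), \]
where $e$ runs over the closed points of $E$.

We check that $\nu_1\partial_X=0$. Let $\psi\in K_2(\kappa(\Gamma))$. At a point $z$ outside $E$, the component of $\partial(a_\Gamma\psi)$ is $-a_z\,\partial_z\psi$, because the torsor is represented near $z$ by a unit. If $z$ is in the special fibre, then $a_z=0$ by Lemma \ref{lem:split}. Thus $\partial(a_\Gamma\psi)$ is the sum of $-\sum_P(P,a_P\,\partial_P\psi)$ and a chain supported on curves in $E$. Apply $\partial$ again, and add up the norms of the components at the closed points of $E$. The total is zero because $\partial^2=0$. The curves in $E$ are projective, so they contribute zero by Weil reciprocity. Hence $\nu_1(\partial_X\psi)=0$.

Finally, near a point of $E$ the torsor is represented by a local equation of $E$. It follows that $\nu_1(P,\zeta)=\deg(E\cdot\overline P)\,[\zeta]$, and so $\nu_1([\zeta]w)=\deg\nu(w)\cdot[\zeta]$. Since $[\zeta]\ne0$ in $K_1(\FF_4)$, the second assertion follows.
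\end{proof}

\begin{construction}\label{cons:cubic}
Let $k_1=\FF_4(\pi)$ and $k=k_1(t)$. Twist $S$ by $t$, to obtain the cubic \'etale algebra
\[ A=(S_0\oplus S_1\theta\oplus S_2\theta^2)\otimes_{k_1}k,\qquad\theta^3=t, \]
on the smooth affine variety $X_k$ of dimension $2r-2$.
\end{construction}

\begin{proposition}\label{pr:cubic}
The algebra $A$ cannot be generated by $r$ elements.
\end{proposition}
\begin{proof}
Let $\LL=\Spec\bigoplus_{j\ge0}S_j\theta^j$, with the subscripts read modulo $3$. This is a line bundle over $X$, dual to $\sh M$, and we identify $X$ with its zero section. The function $t=\theta^3$ defines a finite map $\LL\to X\times\A^1$. Over the generic point of $\A^1$ this is the torsor $\varpi:Y=\Spec A\to X_k$, and $\sigma$ is scalar multiplication by $\zeta$.

Let $\partial_t$ be the residue along $t=0$ in $X\times\A^1$, and let $\partial_\LL$ be the residue along the zero section of $\LL$. The zero section is the reduced preimage of $X\times\{0\}$ and maps isomorphically onto it, so $\partial_t\varpi_*=\partial_\LL$.

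Suppose $A$ is generated by $r$ elements, and let $\xi$ be given by Lemma \ref{lem:relation}. The class of $\varpi$ is the sum of $[t]$ and a class pulled back from $X$, and $c_1(A_1)=b$. Taking residues in that lemma gives
\begin{equation}\label{eq:first}
\partial_\LL(\xi\cdot\sigma\xi)=\pm[\zeta]\,b^d.
\end{equation}

We now calculate the left side in another way. The class $\xi$ is defined on $\LL'\setminus X$, for some $\sigma$-invariant open neighbourhood $\LL'$ of the zero section. Put $y=\partial_\LL\xi\in\CH^{r-1}(X)/3$. By the Gysin sequence, the push-forward of $y$ to $\LL'$ vanishes. The self-intersection formula then gives
\begin{equation}\label{eq:by}
b\,y=0.
\end{equation}

Let $\Omega=\{(\ell,z)\in\LL'\times\A^1 : z\ell\in\LL'\}$. This open set contains the transverse divisors $\{\ell=0\}=X\times\A^1$ and $\{z=0\}=\LL'$. On their complement, consider the product $\eta=\xi(\ell)\cdot\xi(z\ell)$ of two pull-backs of $\xi$. Its residue along $\ell=0$ is a class on $X\times\Gm$, and so has the form $\omega_0+[z]\,\omega_1$ with $\omega_0,\omega_1\in\Hoh^{*,*}(X)$.

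Restricting to $z=1$ gives $\omega_0=\partial_\LL(\xi^2)=0$, because $\xi$ has odd degree. Restricting to $z=\zeta$ then gives $\partial_\LL(\xi\cdot\sigma\xi)=[\zeta]\,\omega_1$. The class $\omega_1$ is the iterated residue of $\eta$, which may be calculated in the other order. Where $\ell\ne0$, the map $(\ell,z)\mapsto z\ell$ is transverse to the zero section, and the preimage of the zero section is $\{z=0\}$. The residue of $\eta$ along $z=0$ is therefore $\pm\xi\cdot y$, and so $\omega_1=\pm y^2$. Comparing with \eqref{eq:first}, we obtain
\[ [\zeta]\,(b^d\pm y^2)=0. \]

By Lemma \ref{lem:nu}, $H^d\pm\nu(y)^2=0$ in $\FF_3[H]/(H^{d+1})$. On the other hand, $\nu(y)$ is a multiple of $H^{r-1}$, and $H\nu(y)=0$ by \eqref{eq:by}. Since $r\le d$, this forces $\nu(y)=0$. Thus $H^d=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:two}
Let $R$ be a noetherian $\FF_2$-algebra of dimension $d$ with infinite residue fields. Every \'etale $R$-algebra of degree $n$ is generated by $\lfloor d/2\rfloor+2$ elements. For all $d\ge2$ and $n\ge3$, this bound is attained on a smooth affine variety over $\FF_2(\pi,t)$.
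\end{theorem}
\begin{proof}
The bundle $L$ of Construction \ref{cons:W} is trivial, so the upper bound follows from Theorem \ref{th:reduction}.

For the lower bound it suffices to take $n=3$. Put $r=\lfloor d/2\rfloor+1$, so that $d$ is $2r-2$ or $2r-1$. The formulas of Construction \ref{cons:cubic} define a cubic \'etale algebra on a smooth affine variety of dimension $2r-2$ over $\FF_2(\pi,t)$. By Proposition \ref{pr:cubic}, it requires $r+1$ generators, even after $\zeta$ is adjoined. If $d$ is odd, take the product with $\A^1$.
\end{proof}

\begin{remark}
In Proposition \ref{pr:cubic} the bundle $L$ is trivial and $2r=d+2$. Therefore the hypothesis $2r\ge d+3$ of Theorem \ref{th:reduction} cannot be weakened for any $r\ge2$, even for smooth varieties.
\end{remark}

\begin{remark}
For an arbitrary infinite field $k$ of characteristic $2$ and $n\ge3$, Corollary \ref{cor:any} with $p=3$ and Theorem \ref{th:two} give
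\[ \lceil d/2\rceil\le N_k(d,n)\le\lfloor d/2\rfloor+2. \]
We have not determined the exact value when $k$ is algebraically closed.
\end{remark}

\end{document}
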